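\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pr}{\mathrm{pr}}
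\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}

\title{Frobenius generation without tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that high Frobenius pushforwards of perfect complexes generate the bounded derived category of coherent sheaves, with any prescribed support, on every Noetherian $F$-finite algebraic stack with affine stabilizers. The number of iterates is independent of the support, and one perfect complex suffices exactly when the stabilizers along the support are finite. This extends a theorem of Lank--Peng to stacks which are not concentrated and whose diagonal is neither separated nor quasi-finite, and answers a question of theirs. We also construct Deligne--Mumford stacks which require any prescribed number of iterates.
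\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cX$ be a Noetherian algebraic stack over $\Fp$. We ask whether the Frobenius morphism $F$ turns perfect complexes into generators of $D^b_{\coh}(\cX)$, and how many iterates this takes. Our focus is on stabilizers which are wild or of positive dimension.

\subsection{What is known}

Let $X$ be a Noetherian $F$-finite scheme and $G$ a classical generator of $\Perf(X)$. Ballard--Iyengar--Lank--Mukhopadhyay--Pollitz proved that $F^e_*G$ is a classical generator of $D^b_{\coh}(X)$ once $p^e$ exceeds the codepth of $X$ \cite[Theorem A]{BILMP}. If $X$ is closed in a regular scheme, its codepth is at most the Tor-dimension of $\cO_X$ over that scheme. They also showed that $e=1$ is enough for local complete intersections, and asked whether it is enough for all $F$-finite rings.

Lank and Peng call a stack \emph{$F$-finite} when its Frobenius is concentrated and locally of finite type. Their main result \cite[Theorem 1.1]{LP} concerns a Noetherian $F$-finite stack $\cX$ which is concentrated and has quasi-finite separated diagonal. For each closed $Z\subseteq|\cX|$ and $e\gg0$, it provides $G\in\Perf_Z(\cX)$ such that $F^e_*G$ classically generates $D^b_{\coh,Z}(\cX)$.

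These hypotheses force every stabilizer to be finite and linearly reductive. The proof needs this in order to split the unit of a finite flat covering, and to identify perfect complexes with compact objects. Both steps break down for $B(\mathbb{Z}/p)$. Whether the theorem survives on stacks which are not concentrated is left open in \cite[Remarks 1.2(3) and 6.15]{LP}.

\subsection{What we prove}

\subsubsection{Frobenius generation}

The answer is affirmative, and the conditions on the diagonal can be dropped in favor of affine stabilizers.

\begin{theorem}\label{thm:main}
Let $\cX$ be a Noetherian $F$-finite algebraic stack with affine stabilizers. There is an integer $e_0$ such that the following hold for every closed $Z\subseteq|\cX|$.
\begin{enumerate}
\item For every $e\geq e_0$, one has $D^b_{\coh,Z}(\cX)=\langle F^e_*\Perf_Z(\cX)\rangle$.
\item If all points of $Z$ have finite stabilizers, then there is a $G\in\Perf_Z(\cX)$ such that $F^e_*G$ is a classical generator of $D^b_{\coh,Z}(\cX)$ for every $e\geq e_0$. Otherwise, $D^b_{\coh,Z}(\cX)$ has no classical generator.
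\end{enumerate}
\end{theorem}

In particular, \cite[Theorem 1.1]{LP} remains true with the words `concentrated' and `separated' deleted, and with a threshold independent of $Z$.

The proof makes no use of compact generation. It has three steps.
\begin{itemize}
\item (Thickenings) Suppose a stack is closed in a regular formal stack. The two projections from its derived self-intersection become equal after composing with an iterate of Frobenius. This yields a functor from coherent to perfect complexes which loses no information up to Frobenius (\S\ref{sec:thick}).
\item (Local structure) Such embeddings exist Nisnevich locally. Here we combine the local structure theorem of \cite{AHHLR} with an equivariant form of a construction of Gabber \cite{Gabber} (\S\ref{sec:local}).
\item (Gluing) The same functor extends perfect complexes across a stratum, up to direct summands, after a bounded number of Frobenius pullbacks. This takes the place of Thomason's localization theorem (\S\ref{sec:gen}).
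\end{itemize}

\subsubsection{Bounding iterates}

For substacks of regular stacks the threshold is explicit, and it agrees with the bound for schemes recalled above. No further condition on stabilizers is needed.

\begin{theorem}\label{thm:bound}
Let $\cX$ be an $F$-finite closed substack of a regular Noetherian algebraic $\Fp$-stack $\cV$. Suppose $\cO_\cX$ has Tor-dimension at most $c$ over $\cV$. Then $D^b_{\coh,Z}(\cX)=\langle F^e_*\Perf_Z(\cX)\rangle$ for every closed $Z\subseteq|\cX|$ and every $e\geq 0$ with $p^e>c$.
\end{theorem}

In view of the question in \cite{BILMP}, one might hope that $e=1$ always works. For stacks, no fixed $e$ does.

\begin{theorem}\label{thm:lower}
For every prime $p$ and $n\geq1$, there is a finite local $\Fp$-algebra $R$ with an action of $\Gamma=(\mathbb{Z}/p)^n$ such that $\cX_n=[\Spec R/\Gamma]$ satisfies
\[
D^b_{\coh}(\cX_n)=\langle F^e_*\Perf(\cX_n)\rangle\quad\Longleftrightarrow\quad e\geq n.
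\]
The stack $\cX_n$ satisfies the hypotheses of Theorem~\ref{thm:bound} with $c=n(p^n-1)$.
\end{theorem}

Thus Theorem~\ref{thm:bound} is asymptotically optimal. If $e(c)$ is the least exponent which works for all stacks in that theorem, then
\[
\lfloor\log_pc-\log_p\log_pc\rfloor\ \leq\ e(c)\ \leq\ \lfloor\log_pc\rfloor+1\qquad(c\geq p).
\]

\begin{remark}
\hfill
\begin{enumerate}
\item In Theorem~\ref{thm:main}(2) one cannot ask for $G$ to be compact. On $B(\mathbb{Z}/p)$ over $\Fp$, the Frobenius is the identity and $\cO$ is not compact.
\item An $F$-finite stack can have non-affine stabilizers, such as ordinary elliptic curves \cite[Example 4.12]{LP}. We treat these only under Hypothesis~\ref{hyp}, which includes the setting of Theorem~\ref{thm:bound}. We do not settle the remaining non-affine cases, nor the exact value of $e(c)$.
\end{enumerate}
\end{remark}

\section{Preliminaries}

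\subsection{Conventions}

All stacks are over $\Fp$. Noetherian stacks are quasi-compact and quasi-separated, and \'etale morphisms need not be representable. We view $D_{\qc}(\cX)$ as a stable $\infty$-category, so that it satisfies smooth descent. Unless stated otherwise, $f^*$ and $\otimes$ are derived, and $f_*$ is the right adjoint of $f^*$. A subscript $Z$ indicates complexes whose cohomology is supported on $Z$. We write $\langle\mathcal{S}\rangle$ for the thick subcategory generated by $\mathcal{S}$, and call $G$ a \textbf{classical generator} of $\cT$ if $\langle G\rangle=\cT$. Sheaves on a closed substack are identified with their pushforwards.

An integral Noetherian stack has a dense open substack which is a gerbe over an integral affine scheme \cite[Tag 06RC]{Stacks}. The generic fiber of this gerbe is the residual gerbe at the generic point. Finitely presented data over that fiber spread out to a dense open substack.

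\subsection{\texorpdfstring{$F$}{F}-finiteness}\label{sec:Ffinite}

Let $\cX$ be Noetherian and $F$-finite. We use the following facts from \cite[Lemma 4.3 and Proposition 4.5]{LP}. The functor $F_*$ is $t$-exact and preserves coherence. Locally closed substacks of $\cX$ are $F$-finite, as are schemes smooth over $\cX$.

The Frobenius kernel of a geometric stabilizer of $\cX$ is a stabilizer of a fiber of $F$. It is therefore a finite group scheme of finite cohomological dimension, hence linearly reductive. If the stabilizer is affine, this implies that its identity component is of multiplicative type \cite[Proposition 4.10]{LP}.

\begin{lemma}\label{lem:split}
Let $\cY$ be an integral Noetherian $F$-finite stack, $M$ a coherent sheaf on $\cY$, and $a\geq0$. Put $M^{(a)}=\mathcal{H}^0(F^{a*}M)$. Then the unit $M\to F^a_*M^{(a)}$ is a split monomorphism over a dense open substack.
\end{lemma}

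\begin{proof}
It is enough to work on the residual gerbe $\cG\to\Spec\kappa$ at the generic point. There $M$ is a vector bundle. By the projection formula and iteration, we only need to split $\cO_\cG\to F_*\cO_\cG$. Pushforwards in this proof are underived.

Write $F=\beta\rho$, where $\rho$ is the relative Frobenius over $\kappa$ and $\beta$ is a base change of the Frobenius of $\kappa$. The map $\cO\to\beta_*\cO$ splits. Whether $\cO\to\rho_*\cO$ splits can be tested over an algebraic closure $k$ of $\kappa$. There $\rho$ is induced by the relative Frobenius $H\to H'=H^{(p)}$ of the stabilizer. If $H''$ denotes its image, then $\rho_*\cO$ is the finite dimensional $H'$-module $\cO(H'/H'')$.

Let $K\subseteq H'$ be the kernel of the $m$-th Frobenius, with $m$ so large that $H'/K$ is smooth. Since $H''$ and $H'$ have the same points, $KH''=H'$. Hence $\cO(H'/H'')^K=k$. The group $K$ is normal in $H'$. It is linearly reductive, being an iterated extension of subgroups of twists of the Frobenius kernel of $H$. The canonical projection onto $K$-invariants is thus an $H'$-equivariant retraction $\cO(H'/H'')\to k$.
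\end{proof}

\subsection{Localization and excision}

The next lemma is a variant of \cite[Proposition B.1]{HLLP} and \cite[Lemma A.3]{LP}.

\begin{lemma}\label{lem:verdier}
Let $j\colon\cU\to\cX$ be an open immersion of Noetherian stacks with complement $T$, and let $Y\subseteq|\cX|$ be closed. Then $j^*$ induces an equivalence
\[
D^b_{\coh,Y}(\cX)/D^b_{\coh,Y\cap T}(\cX)\longrightarrow D^b_{\coh,Y\cap|\cU|}(\cU).
\]
\end{lemma}

\begin{proof}
Let $N\in D_{\qc,Y\cap T}(\cX)$ be bounded. We claim that every map $M\to N$ with $M\in D^b_{\coh}(\cX)$ factors through an object of $D^b_{\coh,Y\cap T}(\cX)$. For a shifted sheaf this holds because a quasi-coherent sheaf is the union of its coherent subsheaves, and $\Ext^i(M,-)$ commutes with filtered colimits of sheaves. The property passes to the middle term of a triangle $N'\to N\to N''$. Indeed, factor $M\to N''$ through some $C''$, factor the induced map $M_1=\fib(M\to C'')\to N'$ through some $C'$, and form the pushout of $M\leftarrow M_1\to C'$.

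Applying the claim to $N=\cone(M'\to j_*j^*M')$ and its shifts, for $M'\in D^b_{\coh,Y}(\cX)$, gives full faithfulness. Essential surjectivity follows because coherent sheaves supported on $Y\cap|\cU|$ extend to coherent sheaves supported on $Y$.
\end{proof}

\begin{lemma}\label{lem:devissage}
Let $\cX$ be Noetherian and $\cT\subseteq D^b_{\coh,Z}(\cX)$ thick. Suppose that for every integral closed substack $\cY$ with $|\cY|\subseteq Z$ and every coherent sheaf $M$ on $\cY$, there is an $E\in\cT$ supported on $|\cY|$ which has $M$ as a direct summand near the generic point of $\cY$. Then $\cT=D^b_{\coh,Z}(\cX)$.
\end{lemma}

\begin{proof}
We show $D^b_{\coh,Y}(\cX)\subseteq\cT$ by Noetherian induction on closed $Y\subseteq Z$. This category is generated by coherent sheaves on the reduced irreducible components of $Y$. So it suffices to show $M\in\cT$ for $Y=|\cY|$ and $M$ as in the statement. By Lemma~\ref{lem:verdier}, $M$ is a summand of $E$ modulo $D^b_{\coh,Y'}(\cX)$ for a proper closed subset $Y'\subset Y$. The latter category lies in $\cT$ by induction.
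\end{proof}

An \textbf{\'etale neighborhood} of a closed subset $T\subseteq|\cX|$ is an \'etale morphism $\cW\to\cX$ which is an isomorphism over the reduced substack on $T$. The proof of the following lemma is modeled on \cite{Rydh}.

\begin{lemma}\label{lem:excision}
Let $f\colon\cW\to\cX$ be an \'etale neighborhood of $T$, and put $\cU=\cX\setminus T$. Then pullback gives an equivalence
\[
D_{\qc}(\cX)\longrightarrow D_{\qc}(\cU)\times_{D_{\qc}(f^{-1}\cU)}D_{\qc}(\cW).
\]
In particular, $f^*$ and $f_*$ are inverse equivalences between $D_{\qc,T}(\cX)$ and $D_{\qc,f^{-1}T}(\cW)$, and they preserve perfect complexes in these categories.
\end{lemma}

\begin{proof}
For an open immersion $f$, this is Zariski descent. In general, both sides satisfy smooth descent on $\cX$. Since $\cU\amalg\cW\to\cX$ is a covering, we may assume that $T$ is empty, which is trivial, or that $f$ has a section $s$. Then $s$ is an \'etale neighborhood of $f^{-1}T$ and $fs=\mathrm{id}$. By pasting of Cartesian squares, the claim for $s$ implies the claim for $f$. Now $s$ is always representable, and it is an open immersion if $f$ is representable. Two applications of this reduction prove the first assertion.

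For $N\in D_{\qc,f^{-1}T}(\cW)$, the object glued from $(0,N)$ has the universal property of $f_*N$. Finally, perfectness can be checked on $\cU\amalg\cW$.
\end{proof}

\section{Regular thickenings}\label{sec:thick}

The idea of factoring the Frobenius of an animated ring through $\pi_0$ is used for Koszul algebras in \cite[Lemma 6.2]{LP}, following \cite[Theorem 4.1.13]{BBST}. We need the factorization to be functorial.

\begin{lemma}\label{lem:factor}
Let $q=p^e>c\geq 0$. On animated $\Fp$-algebras $A$ with $\pi_iA=0$ for $i>c$, the map $F^e\colon A\to A$ factors through $A\to\pi_0A$, functorially in $A$.
\end{lemma}

\begin{proof}
Consider the $\infty$-category of maps $A\to B$ of animated $\Fp$-algebras which are surjective on $\pi_0$. It is freely generated under sifted colimits by the maps $P\to P/I$, where $P$ is a finitely generated polynomial ring and $I$ is generated by some of the variables \cite[\S3]{Mao}. Extend the functor $(P\to P/I)\mapsto P/I^q$ by sifted colimits, and denote its value on $A\to B$ by $A_q$. On the generators, the composite of $F^e\colon A\to A$ with $A\to A_q$ factors naturally through $B$. So it does in general.

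Now take $B=\pi_0A$. Resolve $A\to B$ by a simplicial pair $(P_\bullet,I_\bullet)$ of the above form, allowing infinitely many variables. Then $\pi_0I_\bullet=0$. Quillen's connectivity theorem \cite[Theorem 6.12]{Quillen} states that for a levelwise quasi-regular simplicial ideal with $\pi_0I_\bullet=0$, one has $\pi_i(I_\bullet^q)=0$ for $i<q$. Hence $A\to\tau_{\leq c}A_q$ is an equivalence, and $B\to A_q\to\tau_{\leq c}A_q\simeq A$ is the required map.
\end{proof}

\begin{definition}\label{def:thick}
A \textbf{regular thickening} of a Noetherian stack $\cW$ is a sequence of nilpotent closed immersions $\cW=\cV_0\to\cV_1\to\cdots$ of algebraic $\Fp$-stacks for which there exist
\begin{itemize}
\item a regular Noetherian $\Fp$-algebra $Q$,
\item ideals $I_0\supseteq I_1\supseteq\cdots$ of $Q$ defining the $I_0$-adic topology, and
\item smooth surjections $\Spec(Q/I_m)\to\cV_m$, each the base change of the next.
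\end{itemize}
It has \textbf{amplitude at most $c$} if these can be chosen with $\operatorname{pd}_Q(Q/I_0)\leq c$. Such a $c$ always exists, as $Q$ is regular.
\end{definition}

\begin{example}\label{ex:embed}
In Theorem~\ref{thm:bound}, the infinitesimal neighborhoods of $\cX$ in $\cV$ form a regular thickening of amplitude at most $c$.
\end{example}

\begin{proposition}\label{prop:Phi}
Suppose $\cW$ has a regular thickening of amplitude at most $c$, and let $p^e>c$. There are an exact endofunctor $\Phi$ of $D_{\qc}(\cW)$ and a natural transformation $\varepsilon\colon\Phi\to\mathrm{id}$ with the following properties.
\begin{enumerate}
\item $\Phi(D^b_{\coh,Y}(\cW))\subseteq\Perf_Y(\cW)$ for every closed $Y$. If $M$ is a sheaf, then $\Phi(M)$ lies in degrees $\leq0$ and $\mathcal{H}^0\Phi(M)=M$.
\item $\varepsilon\colon\Phi(\cO_\cW)\to\cO_\cW$ has a section.
\item $F^e_*\varepsilon\colon F^e_*\Phi(M)\to F^e_*M$ has a section for every $M$.
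\item If $\cW^\circ\subseteq\cW$ is open and $M|_{\cW^\circ}\simeq F^{e*}P$ for some $P\in D_{\qc}(\cW^\circ)$, then $M|_{\cW^\circ}$ is a direct summand of $\Phi(M)|_{\cW^\circ}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work with \'etale sheaves on animated $\Fp$-algebras, so fiber products are derived. Put
\[
\widehat{\cV}=\varinjlim\cV_m,\qquad\cW'=\cW\times_{\widehat{\cV}}\cW,\qquad R=Q/I_0.
\]
Let $\pr_1,\pr_2\colon\cW'\to\cW$ be the projections and $\Delta\colon\cW\to\cW'$ the diagonal.

Since $Q$ is Noetherian, $\operatorname{Spf}Q=\varinjlim\Spec(Q/I_m)$ is the subfunctor of $\Spec Q$ consisting of the maps which land set-theoretically in $V(I_0)$, also on animated rings \cite[Proposition 2.1.4]{HLP}. The base change of $\operatorname{Spf}Q\to\widehat{\cV}$ to $\cW$ is $\Spec R\to\cW$. Hence the base change of $\Spec R\to\cW$ along either projection is
\[
\Spec R\times_{\operatorname{Spf}Q}\Spec R=\Spec(R\otimes^{\mathbf{L}}_QR).
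\]
It follows that $\cW'$ is a derived algebraic stack, the projections are affine, $\Delta$ is the inclusion of the classical truncation, and $\pi_i\cO_{\cW'}=0$ for $i>c$.

Define $\Phi=\pr_{1*}\pr_2^*$. Let $\eta\colon\pr_2^*M\to\Delta_*\Delta^*\pr_2^*M=\Delta_*M$ be the unit, and set $\varepsilon=\pr_{1*}\eta$. On $\Spec R$, the functor $\Phi$ is $M\mapsto R\otimes^{\mathbf{L}}_QM$. Every bounded complex of finitely generated $Q$-modules is perfect, so (1) follows. The unit $\cO_\cW\to\pr_{1*}\cO_{\cW'}$ gives (2).

Apply Lemma~\ref{lem:factor} to the affine derived schemes smooth over $\cW'$. By functoriality, the resulting maps glue to $\varphi\colon\cW'\to\cW$ with $\Delta\varphi\simeq F^e$. For $i=1,2$ we obtain $F^e\pr_i\simeq\pr_iF^e\simeq\pr_i\Delta\varphi\simeq\varphi$. In particular,
\begin{equation}\label{eq:equalize}
F^e\circ\pr_1\simeq F^e\circ\pr_2.
\end{equation}
Thus the arrow $F^e_*\varepsilon=F^e_*\pr_{1*}\eta$ is isomorphic to $F^e_*\pr_{2*}\eta$. The unit $M\to\pr_{2*}\pr_2^*M$ is a section of $\pr_{2*}\eta$, which proves (3).

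For (4), restrict to the open substack of $\cW'$ with truncation $\cW^\circ$. By \eqref{eq:equalize},
\[
\Phi(M)|_{\cW^\circ}\simeq\pr_{1*}\pr_2^*F^{e*}P\simeq\pr_{1*}\pr_1^*F^{e*}P.
\]
This has $F^{e*}P$ as a summand because $\pr_1$ has the section $\Delta$.
\end{proof}

\section{Local structure}\label{sec:local}

We isolate the geometric input for our argument, and verify it for stacks with affine stabilizers.

\begin{hypothesis}\label{hyp}
The Noetherian stack $\cX$ has open substacks
\[
\emptyset=\cU_0\subseteq\cU_1\subseteq\cdots\subseteq\cU_\ell=\cX
\]
and \'etale neighborhoods $f_i\colon\cW_i\to\cU_i$ of $|\cU_i|\setminus|\cU_{i-1}|$ such that $\cW_i$ is Noetherian and has a regular thickening of amplitude at most $c_i$. For $1\leq i\leq\ell$, we let $e_i\geq0$ be the least integer with $p^{e_i}>c_i$, and we put $e_0=e_1+\cdots+e_\ell$.
\end{hypothesis}

We recall Gabber's theorem \cite[Remark 13.6]{Gabber}; see \cite[\S3.1]{BBST} for details. Let $R$ be a Noetherian $\Fp$-algebra with $R=R^p[x_1,\ldots,x_r]$. Put
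\[
R_m=R[t_1,\ldots,t_r]/(t_1^{p^m}-x_1,\ldots,t_r^{p^m}-x_r),
\]
and define $R_{m+1}\to R_m$ by $t_i\mapsto t_i$ and by $a\mapsto a^p$ for $a\in R$. These maps are surjective, and $Q=\varprojlim R_m$ is a regular Noetherian ring. Moreover, $R_m=Q/I^{[p^m]}$, where $I=\ker(Q\to R)$.

\begin{lemma}\label{lem:gabber}
Let $S$ be a quasi-affine Noetherian $F$-finite scheme with an action of $\GL_n$. Then $[S/\GL_n]$ has a regular thickening.
\end{lemma}

\begin{proof}
The scheme $S$ is covered by finitely many affine opens $S_b$ with $b\in H^0(S,\cO_S)$, and $a/b^m=ab^{m(p-1)}/(b^m)^p$. Hence finitely many global functions generate $\cO_S$ as an algebra over $\cO_S^p$. They lie in a finite dimensional subrepresentation $E\subseteq H^0(S,\cO_S)$. This gives an equivariant map $S\to V=\Spec\operatorname{Sym}_{\Fp}E$.

Put $S_m=S\times_{V,F^m}V$, and let $\GL_n$ act on it by $g\cdot(s,v)=(F^m(g)s,gv)$. The maps $S_m\to S_{m+1}$ given by $(s,v)\mapsto(F(s),v)$ are equivariant. Let $\Spec R$ be the disjoint union of a finite affine open cover of $S$. Over $\Spec R$, the system $(S_m)$ is Gabber's system $(\Spec R_m)$ for a basis of $E$. Therefore the stacks $[S_m/\GL_n]$, with the charts $\Spec R_m$, form a regular thickening.
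\end{proof}

An algebraic stack is \emph{fundamental} if it is affine over some $B\GL_n$, and \emph{linearly fundamental} if it is also cohomologically affine. We use the following result \cite[Theorem 1.4]{AHHLR}. Let $\cG_x$ be a residual gerbe of a quasi-separated stack $\cX$ with affine stabilizers. Then every \'etale morphism to $\cG_x$ from a linearly fundamental stack is the base change of an \'etale morphism to $\cX$ from a fundamental stack. A wild gerbe $\cG_x$ is not itself linearly fundamental. We get around this by taking symmetric powers, a device familiar from \cite{Rydh}.

\begin{lemma}\label{lem:nisnevich}
Let $\cX$ be a Noetherian stack with affine stabilizers. Let $x$ be a point whose geometric stabilizer has identity component of multiplicative type. Then there is an \'etale morphism $[S/\GL_n]\to\cX$, with $S$ quasi-affine, which is an isomorphism over $\cG_x$.
\end{lemma}

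\begin{proof}
Rigidifying $\cG_x$ along the identity component of its inertia gives a Deligne--Mumford gerbe over a field. This gerbe has a finite \'etale cover by the spectrum of a field. By base change we get a finite \'etale cover $\cG'\to\cG_x$, of degree $d\geq1$ say, where $\cG'$ is a gerbe over a field banded by a group of multiplicative type. Such a gerbe is linearly fundamental. So $\cG'\to\cG_x$ is the base change of an \'etale morphism $\cX'\to\cX$ with $\cX'$ affine over some $B\GL_r$. Form
\[
\cN'=[(\cX'\times_\cX\cdots\times_\cX\cX')/\mathfrak{S}_d],
\]
with $d$ factors. This stack is \'etale over $\cX$. In the $d$-th fiber power of $\cG'$ over $\cG_x$, the tuples with distinct entries form an open substack, which is an $\mathfrak{S}_d$-torsor over $\cG_x$. Hence $\cG_x$ is open in $\cN'\times_\cX\cG_x$. Choose an open $\cN\subseteq\cN'$ with $\cN\times_\cX\cG_x=\cG_x$.

Consider the morphisms
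\[
\cN\longrightarrow[(\cX')^d/\mathfrak{S}_d]\longrightarrow B(\GL_r^d\rtimes\mathfrak{S}_d)\longrightarrow B\GL_{rd},
\]
where powers are taken over $\Fp$. The last two are affine. After an $\mathfrak{S}_d$-cover of its target, the first is an open immersion followed by a base change of the diagonal $\cX\to\cX^d$. So the composite is always representable, and it is quasi-affine if $\cX$ has quasi-affine diagonal. In the latter case we are done.

In general, $\cN$ is the quotient of a quasi-separated algebraic space by $\GL_{rd}$, so $\cN$ has quasi-affine diagonal. We conclude by applying the construction once more, to $\cN$ and its point over $x$.
\end{proof}

\begin{proposition}\label{prop:hyp}
A Noetherian $F$-finite stack $\cX$ with affine stabilizers satisfies Hypothesis~\ref{hyp}, with each $\cW_i$ of the form $[S/\GL_n]$ for a quasi-affine scheme $S$.
\end{proposition}

\begin{proof}
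Suppose $\cU_{i-1}\neq\cX$ has been constructed. Let $x$ be a generic point of its reduced complement $\cY$. By \S\ref{sec:Ffinite}, Lemma~\ref{lem:nisnevich} applies at $x$. The resulting morphism $f$ is finitely presented, so it is an isomorphism over an open neighborhood $\cY^\circ$ of $x$ in $\cY$. Let $\cU_i$ be the open substack with underlying set $|\cU_{i-1}|\cup|\cY^\circ|$, and let $\cW_i=f^{-1}\cU_i$. Then $\cW_i=[S/\GL_n]$ with $S$ quasi-affine. As $S$ is smooth over $\cX$, it is Noetherian and $F$-finite, so Lemma~\ref{lem:gabber} applies. The process stops because $\cX$ is Noetherian.
\end{proof}

\section{Frobenius generation}\label{sec:gen}

\subsection{Extending perfect complexes}

The passage from $P$ to $P\oplus P[1]$ in the next proof goes back to Thomason--Trobaugh \cite{TT}.

\begin{proposition}\label{prop:extend}
Assume Hypothesis~\ref{hyp}. Let $Y\subseteq|\cX|$ be closed, let $P$ be a perfect complex on $\cU_i$ supported on $Y\cap|\cU_i|$, and let $a\geq e_{i+1}+\cdots+e_\ell$. Then there is a $\widetilde{P}\in\Perf_Y(\cX)$ such that $F^{a*}P$ is a direct summand of $\widetilde{P}|_{\cU_i}$.
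\end{proposition}

\begin{proof}
Frobenius pullback preserves perfectness, supports, and summands. By induction, it is therefore enough to extend $P'\oplus P'[1]$, where $P'=F^{e_{i+1}*}P$, to a perfect complex on $\cU_{i+1}$ supported on $Y$.

Write $\cW=\cW_{i+1}$. Let $\cW^\circ$ and $Y'$ be the preimages of $\cU_i$ and $Y$ in $\cW$. Let $T$ be the reduced complement of $\cW^\circ$, and let $P^\circ$ be the pullback of $P'$ to $\cW^\circ$. By Lemma~\ref{lem:excision}, it suffices to extend $P^\circ\oplus P^\circ[1]$ to an object of $\Perf_{Y'}(\cW)$. Let $\Phi$ be the functor of Proposition~\ref{prop:Phi} on $\cW$.

The complex $K=\Phi(\cO_T)$ is perfect and supported on $T$. By Proposition~\ref{prop:Phi}(2) and naturality of $\varepsilon$, the quotient map $\cO_\cW\to\cO_T$ factors through $K$. Put $J=\fib(\cO_\cW\to K)$. This complex is perfect, and $J\to\cO_\cW$ is an isomorphism on $\cW^\circ$. We claim that
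\begin{equation}\label{eq:nilp}
J^{\otimes m}\otimes N\to N\ \text{ is zero for each $N\in D^b_{\coh,T}(\cW)$ and $m\gg0$}.
\end{equation}
If $N$ is an $\cO_T$-module, then $N\to K\otimes N\to\cO_T\otimes N\to N$ is the identity, so $m=1$ works. If $m'$ and $m''$ work for the outer terms of a triangle, then $m'+m''$ works for the middle term. This proves \eqref{eq:nilp}.

By Lemma~\ref{lem:verdier}, $P^\circ$ extends to some $M\in D^b_{\coh,Y'}(\cW)$. Put $E=\Phi(M)$. By Proposition~\ref{prop:Phi}(1) and (4), $E\in\Perf_{Y'}(\cW)$ and $E|_{\cW^\circ}\simeq P^\circ\oplus C$ for some $C$. Let $\pi$ be the idempotent endomorphism of $E|_{\cW^\circ}$ which projects onto $C$.

By Lemma~\ref{lem:verdier} again, $\pi$ is represented by a fraction $E\xrightarrow{\alpha}E'\xleftarrow{\sigma}E$ with $N=\cone(\sigma)\in D^b_{\coh,T}(\cW)$. The composite
\[
J^{\otimes m}\otimes E\longrightarrow E\xrightarrow{\ \alpha\ }E'\longrightarrow N
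\]
factors through $J^{\otimes m}\otimes N\to N$, so it vanishes for $m\gg0$. Hence $J^{\otimes m}\otimes E\to E'$ lifts along $\sigma$ to a map $J^{\otimes m}\otimes E\to E$ which restricts to $\pi$. Its cone lies in $\Perf_{Y'}(\cW)$ and restricts to $\cone(\pi)\simeq P^\circ\oplus P^\circ[1]$.
\end{proof}

\subsection{Generation with supports}

\begin{theorem}\label{thm:general}
Let $\cX$ be an $F$-finite stack satisfying Hypothesis~\ref{hyp}. Then $D^b_{\coh,Z}(\cX)=\langle F^e_*\Perf_Z(\cX)\rangle$ for every closed $Z\subseteq|\cX|$ and every $e\geq e_0$.
\end{theorem}

\begin{proof}
The right side is contained in the left by \S\ref{sec:Ffinite}. We check the condition of Lemma~\ref{lem:devissage}. Let $\cY$ be an integral closed substack with $Y=|\cY|\subseteq Z$, and let $M$ be a coherent sheaf on $\cY$. Its generic point $y$ lies in $|\cU_i|\setminus|\cU_{i-1}|$ for some $i$. Then $Y$ is disjoint from $\cU_{i-1}$.

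Put $a=e-e_i$. Let $M'=M^{(e_i)}$ and $M''=M^{(e)}$ be the underived Frobenius pullbacks of $M$, formed on $\cY$. By Lemma~\ref{lem:split}, both units
\[
M\to F^{e_i}_*M'\qquad\text{and}\qquad\theta\colon M'\to F^a_*M''
\]
are split monomorphisms near $y$.

Now restrict to $\cU_i$. Let $\Phi$ be the functor of Proposition~\ref{prop:Phi} on $\cW_i$, and put $P=f_{i*}\Phi(f_i^*M')$. By Lemma~\ref{lem:excision}, $P$ is perfect and supported on $Y\cap|\cU_i|$, and $f_{i*}\varepsilon$ is a map $\delta\colon P\to M'$. Since $f_{i*}$ commutes with $F_*$, Proposition~\ref{prop:Phi}(3) shows that $F^{e_i}_*\delta$ has a section. By adjunction, $\theta\delta\colon P\to F^a_*M''$ factors through $F^a_*F^{a*}P$. Applying $F^{e_i}_*$ and composing with the section, we factor $F^{e_i}_*\theta$ as
\[
F^{e_i}_*M'\longrightarrow F^{e_i}_*P\longrightarrow F^e_*F^{a*}P\longrightarrow F^e_*M''.
\]
Consequently $F^{e_i}_*M'$, and with it $M$, is a summand of $F^e_*F^{a*}P$ near $y$.

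Finally, $a\geq e_{i+1}+\cdots+e_\ell$. Proposition~\ref{prop:extend} gives $\widetilde{P}\in\Perf_Y(\cX)$ having $F^{a*}P$ as a summand over $\cU_i$. Then $F^e_*\widetilde{P}$ is supported on $Y$ and has $M$ as a summand near $y$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Example~\ref{ex:embed}, Hypothesis~\ref{hyp} holds with $\ell=1$, $\cW_1=\cX$, and $c_1=c$. Apply Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Proposition~\ref{prop:hyp} and Theorem~\ref{thm:general}.

For (2), suppose first that the stabilizers along $Z$ are finite. We show by Noetherian induction that $D^b_{\coh,Z}(\cX)$ has a classical generator. Let $Z$ be nonempty, with its reduced structure. Choose a nonempty open $\cZ^\circ\subseteq Z$ which is a gerbe over the spectrum of a domain $A$. A smooth chart of $\cZ^\circ$ is smooth and surjective over $A$. So $A$ is Noetherian and $F$-finite \cite[Lemma 4.3]{LP}, hence excellent \cite{Kunz}.

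The generic fiber of $\cZ^\circ$ has a point over a finite field extension. This point is a finite flat cover, since the stabilizer is finite. After shrinking, we obtain a finite flat surjection $\pi\colon\Spec B\to\cZ^\circ$ with $B$ finite over $A$. The vector bundle $\mathcal{E}=(\pi_*\cO)^\vee$ satisfies $\Hom(\mathcal{E},-)=H^0(\Spec B,\pi^*-)$ on quasi-coherent sheaves, so it is a compact projective generator. Thus $\coh(\cZ^\circ)$ is the category of finitely generated modules over the module-finite $A$-algebra $\operatorname{End}(\mathcal{E})$.

For a coherent algebra on a Noetherian J-2 scheme, the bounded derived category of coherent modules has a classical generator \cite[Theorem 4.15]{ELS}. Hence $D^b(\coh(\cZ^\circ))$ has one. Put $Z'=Z\setminus|\cZ^\circ|$. The image of this generator in $D^b_{\coh,|\cZ^\circ|}(\cX\setminus Z')$ builds every coherent sheaf on $\cZ^\circ$, so it generates that category. Lift it using Lemma~\ref{lem:verdier}, and add a generator of $D^b_{\coh,Z'}(\cX)$. The result generates $D^b_{\coh,Z}(\cX)$.

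By (1), this generator is built from finitely many objects of $F^{e_0}_*\Perf_Z(\cX)$. Taking a direct sum gives $G\in\Perf_Z(\cX)$ such that $F^{e_0}_*G$ is a generator. If $F^e_*G$ is a generator and $e\geq e_0$, then $\langle F^{e+1}_*G\rangle$ contains $F_*D^b_{\coh,Z}(\cX)\supseteq F^{e+1}_*\Perf_Z(\cX)$. So $F^{e+1}_*G$ is a generator by (1).

Suppose instead that some $x\in Z$ has a stabilizer of positive dimension. By \S\ref{sec:Ffinite}, the geometric stabilizer contains $\mathbb{G}_m$. Say $x\in|\cU_i|\setminus|\cU_{i-1}|$. Then $\cG_x$ is also a residual gerbe of $\cW_i=[S/\GL_n]$, and we get a representable morphism $b\colon B\mathbb{G}_{m,k}\to\cG_x\to\cW_i$ for some field $k$. The standard bundle of rank $n$ has a nonzero weight $w$ along $b$. Extend its restriction to $\cG_x$ to a coherent sheaf $M$ on the reduced closure of $x$ in $\cX$.

The exact functor $\Psi=b^*\Phi f_i^*$ sends $D^b_{\coh,Z}(\cX)$ to $\Perf(B\mathbb{G}_{m,k})$. If the source had a classical generator, only finitely many weights would occur in the image. But by Proposition~\ref{prop:Phi}(1), the weight $mw$ occurs in $\mathcal{H}^0\Psi(M_m)$, where $M_m$ is the underived $m$-th tensor power of $M$ and $m\geq1$ is arbitrary. So there is no classical generator.
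\end{proof}

\section{Lower bounds for iterates}

We now prove Theorem~\ref{thm:lower}. The examples are designed so that, after inverting a class in group cohomology, the Ext-algebra of the residue field becomes the coordinate ring of a Witt vector scheme. The functor $F_*$ then acts as the Verschiebung.

\subsection{The stacks}

Put $k=\Fp$, $N=p^n$, and $\Gamma=(\mathbb{Z}/p)^n$. Let $H$ be the additive group scheme of Witt vectors of length $n$ over $k$. We grade the Hopf algebra $\cO(H)=k[a_0,\ldots,a_{n-1}]$ by giving $a_i$ \emph{weight} $p^i$.

Let $H^\Gamma$ be the product of copies of $H$ indexed by $\Gamma$. The group $\Gamma$ permutes the factors by translation, and $H$ embeds diagonally. The ring $Q=\cO(H^\Gamma/H)$ is a graded polynomial ring in $n(N-1)$ variables with an action of $\Gamma$. Define
\[
R=Q/Q_{\geq N},\qquad\cX_n=[\Spec R/\Gamma].
\]
This is a Deligne--Mumford stack of finite type over $k$, so it is $F$-finite \cite[Example 4.6]{LP}. It is closed in the smooth stack $[\Spec Q/\Gamma]$, and $\operatorname{pd}_QR=n(N-1)$. The residue field $k$, with trivial action, is the only simple coherent sheaf on $\cX_n$. Hence $D^b_{\coh}(\cX_n)=\langle k\rangle$. Note also that $F_*k=k$.

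Let $k[y_1,\ldots,y_n]\subseteq H^*(\Gamma,k)$ be the polynomial subring generated by the Bocksteins of a basis of $H^1(\Gamma,k)$. The ring $H^*(\Gamma,k)$ is finite and free over it. Let $u$ be the product of all nonzero linear forms in the $y_i$. Then $u$ restricts to zero on every proper subgroup of $\Gamma$, and $L=H^*(\Gamma,k)[u^{-1}]$ is nonzero. Put
\[
\mathsf{E}=\Ext^*_{\cX_n}(k,k)[u^{-1}].
\]
The functor $F_*$ induces an $L$-algebra endomorphism of $\mathsf{E}$.

\begin{lemma}\label{lem:ext}
There is an isomorphism of graded $L$-algebras $\mathsf{E}\cong L[s_0,\ldots,s_{n-1}]$, with each $s_i$ in degree zero, under which $F_*(s_0)=0$ and $F_*(s_i)=s_{i-1}$ for $i>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: an invariant of dg algebras.} Consider finite dimensional dg $k$-algebras $A$ with an action of $\Gamma$ and a compatible nonnegative weight grading with $A_0=k$. Let $\Omega(A)=\bigoplus_w\Omega(A)_w$ be the weightwise dual of the normalized bar construction. This is a dg algebra with $\Gamma$-action. Its underlying algebra is the tensor algebra on $(A_{>0}[1])^\vee$, and each $\Omega(A)_w$ is finite dimensional. Put
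\[
\mathsf{E}(A)=\bigoplus\nolimits_wH^*(\Gamma,\Omega(A)_w)[u^{-1}].
\]
This $L$-algebra is contravariant for equivariant dg algebra maps which multiply weights by a fixed positive integer. Since $\Omega(R)$ computes $\mathbf{R}\!\Hom_R(k,k)$, we have $\mathsf{E}(R)=\mathsf{E}$, and the Frobenius of $R$ induces $F_*$.

Call an object of $D^b(\operatorname{mod}k\Gamma)$ \emph{negligible} if it lies in the thick subcategory generated by modules induced from proper subgroups. Negligible objects form a tensor ideal which is closed under duals. By Shapiro's lemma, $H^*(\Gamma,-)[u^{-1}]$ vanishes on them. Filtering $\Omega(-)_w$ by tensor length, we see that a weight-preserving map $A\to A'$ with negligible cone induces an isomorphism $\mathsf{E}(A')\to\mathsf{E}(A)$.

\emph{Step 2: comparison with the cochains of $H$.} Let $C^\bullet(H,M)$ be the normalized cochain complex of $H$ with coefficients in $M$; its terms are $M\otimes\cO(H)_{>0}^{\otimes j}$. There are $\Gamma$-equivariant maps of weight graded dg algebras
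\[
Q\longrightarrow C^\bullet(H,\cO(H^\Gamma))\longleftarrow C^\bullet(H,k).
\]
They come from maps of cosimplicial commutative rings, so they commute with the endomorphisms induced by the levelwise Frobenius. Dividing by the parts of weight $\geq N$, we get maps $R\to A\leftarrow B$ of algebras as in Step 1, again compatible with Frobenius.

The first map is a quasi-isomorphism, because $H^\Gamma\to H^\Gamma/H$ is a trivial $H$-torsor. The second is injective. As $\Gamma$-modules, the terms of its cokernel are direct sums of the modules $\cO(H^\Gamma)_w$ with $0<w<N$. Now $\Gamma$ permutes the monomials of $\cO(H^\Gamma)$, and a monomial fixed by $\Gamma$ has weight divisible by $N$. So these modules are sums of modules induced from proper subgroups, and the cokernel is negligible. Since $\Gamma$ acts trivially on $B$, we obtain Frobenius-equivariant isomorphisms
\[
\mathsf{E}\cong\mathsf{E}(A)\cong\mathsf{E}(B)=L\otimes_kH^*(\Omega(B)).
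\]

\emph{Step 3: Cartier duality.} Let $H_n$ be the kernel of $F^n$ on $H$. Then $\cO(H)\to\cO(H_n)$ is an isomorphism in weights $<N$. The Artin--Hasse pairing identifies $H_n$ with its Cartier dual \cite[Chapter III, \S4]{Demazure}. It respects weights, since $\langle[t]a,b\rangle=\langle a,[t]b\rangle$ for Teichm\"uller elements $[t]$. Let $\Lambda=k[s_0,\ldots,s_{n-1}]$ be a second copy of $\cO(H)$. It follows that $\cO(H)$ and the graded dual $\Lambda^\vee$ agree in weights $<N$, together with their products and coproducts.

Thus $B$ is the quotient of the cobar construction of the coalgebra $\Lambda^\vee$ by its part of weight $\geq N$. The cohomology of this cobar construction is $\Ext_\Lambda^*(k,k)$, an exterior algebra on classes of weights $1,p,\ldots,p^{n-1}$. As $1+p+\cdots+p^{n-1}<N$, the quotient map onto $B$ is a quasi-isomorphism. Bar--cobar duality now gives $H^*(\Omega(B))=\Lambda$, concentrated in degree zero.

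The Frobenius of $B$ is induced by the Frobenius of $\Lambda^\vee$. Cartier duality exchanges Frobenius and Verschiebung, so the induced endomorphism of $\Lambda$ is pullback along $(s_0,\ldots,s_{n-1})\mapsto(0,s_0,\ldots,s_{n-2})$. This is the stated formula.
\end{proof}

\subsection{Failure of generation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $e\geq n$, then $F^e$ kills $R_{>0}$. So $k$ is an equivariant direct summand of $F^e_*R$, and $F^e_*\cO_{\cX_n}$ is a classical generator.

Let $e<n$. Let $\cT$ be the central localization of $D^b_{\coh}(\cX_n)$ at $u$. It is a triangulated category with the same objects, whose graded morphism groups are $\Ext^*_{\cX_n}(-,-)[u^{-1}]$. We have $\cT=\langle k\rangle$. The functor $F_*$ descends to $\cT$ because it is $H^*(\Gamma,k)$-linear. For $M\in\cT$, put $h(M)=\Hom^*_\cT(M,k)$. This is a finitely generated module over the Noetherian graded-commutative ring $\mathsf{E}$. Let $D$ be the degree zero part of $k[y_1,\ldots,y_n][u^{-1}]$, so that this ring equals $D[y_1^{\pm1}]$.

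Let $P\in\Perf(\cX_n)$. Then $\mathbf{R}\!\Hom_R(P,k)$ lies in $D^b(\operatorname{mod}k\Gamma)$, so its $\Gamma$-cohomology $\Ext^*_{\cX_n}(P,k)$ is finitely generated over $k[y_1,\ldots,y_n]$. Hence $h(P)$ is $2$-periodic and finitely generated over $D$ in each degree. By Cayley--Hamilton, there is a monic $g\in D[t]$ such that $z=g(s_{n-1})$ annihilates $h(P)$.

We claim that $P\in\langle K\rangle$ in $\cT$, where $K=\fib(z\colon k\to k)$. Put $P_0=P$. Suppose $P_j$ has been constructed and $z^mh(P_j)=0$. Choose finitely many maps $P_j\to k[d_\alpha]$ which generate $h(P_j)$. They lift to maps $P_j\to\fib(z^m)[d_\alpha]$, and we set
\[
P_{j+1}=\fib\Bigl(P_j\to\bigoplus\nolimits_\alpha\fib(z^m)[d_\alpha]\Bigr).
\]
The map $P_{j+1}\to P_j$ induces zero on $h$, and its cone lies in $\langle K\rangle$. As $z$ is central in $\mathsf{E}$, a power of $z$ annihilates $h(\fib(z^m))$, and hence also $h(P_{j+1})$. So the construction continues. Since $P\in\langle k\rangle$, the ghost lemma \cite[Lemma 4.11]{Rouquier} shows that $P_j\to P$ is zero for $j\gg0$. Then $P$ is a summand of $\cone(P_j\to P)\in\langle K\rangle$, which proves the claim.

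Put $s=s_{n-1-e}$. By the claim and Lemma~\ref{lem:ext},
\[
F^e_*P\in\langle F^e_*K\rangle=\langle\fib(g(s)\colon k\to k)\rangle\quad\text{in }\cT.
\]
So a power of $g(s)$ annihilates $h(F^e_*P)$. The objects $M$ for which $h(M)$ is annihilated by some monic polynomial in $D[s]$ form a thick subcategory of $D^b_{\coh}(\cX_n)$. We have shown that it contains $F^e_*\Perf(\cX_n)$. It does not contain $k$, because $h(k)=L[s_0,\ldots,s_{n-1}]$ and $L\neq0$. Therefore $\langle F^e_*\Perf(\cX_n)\rangle\neq D^b_{\coh}(\cX_n)$.
\end{proof}

\end{document}
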